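\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\sol}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ldiv}{L^2_{\Div}}
\newcommand{\Hdiv}{H^1_{\Div}}

\begin{document}

\title[A one-level Galerkin proof for the Rosensweig system]
{Global weak solutions to the Rosensweig system:\\ a one-level Galerkin proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

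\begin{abstract}
This article gives a short, self-contained proof of the theorem of Nochetto,
Trivisa and Weber that the Rosensweig system for ferrofluids, without diffusion
of the magnetization, has global weak solutions. The solution is the limit of a
single sequence of Galerkin approximations, and no regularized system is used.
The magnetization is approximated in spaces invariant under the magnetostatic
projection. As a result the approximations satisfy the energy law exactly, and
their strong convergence reduces to the convergence of one Hilbert norm. The
proof applies on any bounded Lipschitz domain. The same projection also gives
the relaxation limit in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A ferrofluid is a suspension of magnetic nanoparticles whose flow can be steered
by a magnet. In the model of Rosensweig \cite{Ros}, the magnetization is carried
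by the flow, rotated by the spin of the particles, and relaxed towards the
magnetic field. None of these mechanisms smooths it. The energy therefore bounds
it only in $L^2$, whereas the force and the torque that it exerts are quadratic.
Nochetto, Trivisa and Weber \cite{NTW} proved that global weak solutions exist
nevertheless. Our purpose is to reach their theorem by a much shorter route.

\subsection{Governing equations}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded, connected, open set with
Lipschitz boundary, and let $T>0$. The velocity $u$, pressure $p$, spin $w$,
magnetization $m$ and magnetic field $h$ satisfy
\begin{subequations}\label{eq:system}
\begin{align}
u_t+(u\cdot\nabla)u-(\nu+\nu_r)\Delta u+\nabla p
  &=2\nu_r\Curl w+\mu_0(m\cdot\nabla)h,\qquad \Div u=0,\\
w_t+(u\cdot\nabla)w-c_1\Delta w-c_2\nabla\Div w+4\nu_r w
  &=2\nu_r\Curl u+\mu_0\,m\times h,\\
m_t+(u\cdot\nabla)m&=w\times m-\frac1\tau(m-\kappa_0h),\label{eq:mag}\\
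h=\nabla\varphi,\qquad \Div(h+m)&=0.
\end{align}
\end{subequations}
The constants are nonnegative, and $\nu+\nu_r$, $c_1$, $\kappa_0$, $\tau$ are
positive. When $d=2$, the fields $u,m,h$ lie in the plane and $w$ is
perpendicular to it. Each test function is then of the same type as the
corresponding unknown, and all fields are regarded as independent of $x_3$.

\medskip\noindent
\emph{Initial and boundary conditions.} Given an applied field $h_a$, and with
$\mathbf n$ the outer normal, we require
\begin{equation}\label{eq:ibc}
(u,w,m)|_{t=0}=(u_0,w_0,m_0),\qquad
u=w=0\quad\text{and}\quad
\frac{\partial\varphi}{\partial\mathbf n}=(h_a-m)\cdot\mathbf n
\quad\text{on }\partial\Omega .
\end{equation}

Amirat, Hamdache and Murat \cite{AHM} constructed global weak solutions after
adding a diffusion $-\sigma\Delta m$ to \eqref{eq:mag}. For $\sigma=0$, local
strong solutions are due to Amirat and Hamdache \cite{AH}, and global weak
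solutions to \cite{NTW}. Lanthaler and Weber \cite{LW} adapted the compactness
argument of \cite{NTW} to a more involved two-phase model, removing three
Galerkin truncations one after another. For related models without diffusion,
Galerkin schemes were recently shown to converge when the exact solution is
sufficiently regular \cite{BNS,BN}. We prove the following statement.

\begin{theorem}[Global existence]\label{thm:main}
Let $u_0\in\Ldiv(\Omega)$ and $w_0,m_0\in L^2(\Omega)$, and let
$h_a\in H^1(0,T;L^2(\Omega))$ be divergence free. Then
\eqref{eq:system}--\eqref{eq:ibc} has a weak solution $\sol=(u,w,m,h)$ in the
sense of Definition~\ref{def:weak}. For every $t\in[0,T]$ it satisfies
\begin{equation}\label{eq:energy}
\int_\Omega E(\sol)(t)\,dx+\int_0^t\!\!\int_\Omega D(\sol)\,dx\,ds
\le\int_\Omega E(\sol)(0)\,dx
+\mu_0\int_0^t\!\!\int_\Omega\partial_th_a\cdot h\,dx\,ds,
\end{equation}
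where
\begin{align*}
E(\sol)&=\frac12\Big(|u|^2+|w|^2+\frac{\mu_0}{\kappa_0}|m|^2+\mu_0|h|^2\Big),\\
D(\sol)&=\nu|\nabla u|^2+c_1|\nabla w|^2+c_2|\Div w|^2+\nu_r|\Curl u-2w|^2
+\frac{\mu_0}{\tau\kappa_0}|m-\kappa_0h|^2 .
\end{align*}
Moreover, $m,h\in C([0,T];L^2(\Omega))$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{NTW}, where $\Omega$ is smooth and simply
connected and $h_a$ is smooth. The notion of weak solution is the same.
\end{remark}

The proof in \cite{NTW} has two levels. It first solves the system with
$\sigma>0$. This requires additional boundary conditions for $m$ and an
adaptation of the existence theory of \cite{AHM} to them. It then lets
$\sigma\to0$ and identifies the weak limits of $|m|^2$, $|h|^2$ and $m\cdot h$.
We dispense with the regularized system altogether, by means of three
observations.

First, the magnetostatic problem says that $h=Q(h_a-m)$, where $Q$ is the
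orthogonal projection onto gradients. Any finite-dimensional space can be
enlarged to a finite-dimensional space that is invariant under $Q$ and under its
Dirichlet analogue. In such a space the approximate field $h_n$ is an admissible
test function, and $m_n+h_n$ is exactly divergence free. The energy law thus
holds for the Galerkin system, with the Kelvin force already in the form that
makes sense for $L^2$ fields.

Second, we take the approximate velocity and spin compactly supported. The basis
for $m$ then needs neither boundary conditions nor regularity up to the
boundary, and we can generate it from polynomials.

Third, since $Q$ is a projection, the balance law for $\int|m|^2$ equates the
square of a Hilbert norm of $m$ with an affine function of $m$. Once the weak
limit is known to obey the same law, the norms converge and the convergence is
strong.

Several ingredients are borrowed. The divergence form of the Kelvin force comes
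from \cite{NTW}. So does the idea of obtaining compactness from the $L^2$ balance
of the limit, using the favorable sign of the magnetostatic term. Convergence of
norms is also a familiar device for approximations of scalar transport equations
\cite{DL,Wal}. We prove the $L^2$ balance in full in Lemma~\ref{lem:transport},
by the renormalization method of DiPerna and Lions \cite{DL}, writing the
commutator as a product of increments in the manner of \cite{CET}. Magnetization
spaces that contain the discrete field occur in \cite{AHM,NST}, and an exactly
divergence-free discrete induction is used in \cite{BNS}. The treatment of $u$
and $w$ follows Hopf \cite{Hopf}.

Apart from elementary functional analysis and ODE theory, we use only the
Poincar\'e inequalities, Rellich's theorem, the density of polynomials in $C^1$
on a cube, and Weyl's lemma, which says that a distribution with smooth Laplacian
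is smooth.

\subsection{Relaxation time and quasi-equilibrium}
As $\tau\to0$, equation \eqref{eq:mag} formally becomes $m=\kappa_0h$. Together
with $h=Q(h_a-m)$, this determines the equilibrium fields
\[
h_*=\frac{Qh_a}{1+\kappa_0},\qquad m_*=\kappa_0h_* .
\]
The convergence to this state, first proved in \cite{NTW}, is a by-product of our
formulation.

\begin{theorem}\label{thm:relax}
Let $\mu_0>0$, and fix data as in Theorem~\ref{thm:main}. For each $\tau>0$ let
$(u_\tau,w_\tau,m_\tau,h_\tau)$ be a weak solution. Then, with $C$ independent of
$\tau$,
\[
\|m_\tau-m_*\|_{L^2((0,T)\times\Omega)}
+\|h_\tau-h_*\|_{L^2((0,T)\times\Omega)}\le C\sqrt\tau .
\]
Along a sequence $\tau\to0$, the pairs $(u_\tau,w_\tau)$ converge in
$L^2((0,T)\times\Omega)$ to a weak solution of the two momentum equations in
\eqref{eq:system} with $(m,h)=(m_*,h_*)$.
\end{theorem}

\subsection{Outline of this article}
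Section~\ref{S2} contains the weak formulation and two elementary lemmas.
Theorem~\ref{thm:main} is proved in Section~\ref{S3}, and
Theorem~\ref{thm:relax} in Section~\ref{S4}.

\section{Preliminaries}\label{S2}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2=L^2(\Omega)$, whatever the number of components. We set
$\Omega_T=(0,T)\times\Omega$ and
$\|\psi\|_{C^1}=\sup_\Omega(|\psi|+|\nabla\psi|)$. Let
$\cV=\{v\in C_c^\infty(\Omega):\Div v=0\}$, and let $\Ldiv$ and $\Hdiv$ be its
closures in $L^2$ and $H^1_0$. The symbol $C_w$ indicates weak continuity in
time.

It is convenient to group the mechanical unknowns as $y=(u,w)$, with datum
$y_0=(u_0,w_0)$ and test functions $\eta=(v,z)$. For $\sol=(y,m,h)$ define
\begin{align*}
a(y,\eta)&=\nu(\nabla u,\nabla v)+c_1(\nabla w,\nabla z)+c_2(\Div w,\Div z)
+\nu_r(\Curl u-2w,\Curl v-2z),\\
F(\sol;\eta)&=\big(y,(u\cdot\nabla)\eta\big)-a(y,\eta)
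-\mu_0\big(h,((m+h)\cdot\nabla)v\big)+\mu_0(m\times h,z),\\
G(\sol;\psi)&=\big(m,(u\cdot\nabla)\psi\big)+(w\times m,\psi)
-\frac1\tau(m-\kappa_0h,\psi).
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:FG}
\begin{aligned}
|F(\sol;\eta)|&\le C\big(\|y\|^2+\|m\|^2+\|h\|^2+\|y\|_{H^1}\big)\|\eta\|_{C^1},\\
|G(\sol;\psi)|&\le C\big(\|y\|\,\|m\|+\|m\|+\|h\|\big)\|\psi\|_{C^1}.
\end{aligned}
\end{equation}

\begin{definition}[Weak solution]\label{def:weak}
We call $\sol=(y,m,h)$ a weak solution of \eqref{eq:system}--\eqref{eq:ibc} if
the following hold.
\begin{enumerate}[label=(\roman*)]
\item $y\in L^\infty(0,T;\Ldiv\times L^2)\cap L^2(0,T;\Hdiv\times H^1_0)$,
$\ m,h\in L^\infty(0,T;L^2)$, and $y,m,h\in C_w([0,T];L^2)$.
\item $h=\nabla\varphi$, where $\varphi\in L^\infty(0,T;H^1)$ has zero mean in
$\Omega$ and $(\nabla\varphi,\nabla\chi)=(h_a-m,\nabla\chi)$ for all
$\chi\in H^1(\Omega)$.
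\item For all $\eta=(v,z)$ and $\psi$ in $C^1_c([0,T)\times\Omega)$ with
$\Div v=0$,
\begin{align}
\int_0^T\big[(y,\partial_t\eta)+F(\sol;\eta)\big]\,dt+(y_0,\eta(0))&=0,
\label{eq:weaky}\\
\int_0^T\big[(m,\partial_t\psi)+G(\sol;\psi)\big]\,dt+(m_0,\psi(0))&=0.
\label{eq:weakm}
\end{align}
\item The energy inequality \eqref{eq:energy} holds.
\end{enumerate}
\end{definition}

This is \cite[Definition 2.1]{NTW}. Indeed, take $\eta=(v,0)$ and $\eta=(0,z)$ in
\eqref{eq:weaky}, and use $(\Curl u,\Curl v)=(\nabla u,\nabla v)$ and
$(\Curl u,z)=(u,\Curl z)$. The two momentum equations stated there are recovered
term by term. Incompressibility is part of (i), and (ii) is the weak form of the
Neumann problem for $\varphi$.

\subsection{Auxiliary results}
The spaces $\nabla H^1(\Omega)$ and $\nabla H^1_0(\Omega)$ are closed in $L^2$ by
the Poincar\'e inequalities. Let $Q$ and $Q_0$ be the orthogonal projections onto
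them. For $m\in L^\infty(0,T;L^2)$, condition (ii) says exactly that
\begin{equation}\label{eq:hQ}
h=Q(h_a-m).
\end{equation}

\begin{lemma}\label{lem:proj}
We have $QQ_0=Q_0Q=Q_0$. A field $f\in L^2$ is divergence free if and only if
$Q_0f=0$. If $f\in L^2\cap C^\infty(\Omega)$, then $Qf,Q_0f\in C^\infty(\Omega)$.
\end{lemma}

\begin{proof}
The first claim holds because $\nabla H^1_0\subset\nabla H^1$. The second holds
because $\nabla C_c^\infty(\Omega)$ is dense in $\nabla H^1_0$. It follows that
$f-Qf$ and $f-Q_0f$ are divergence free. Hence the potentials of $Qf$ and $Q_0f$
solve $\Delta\chi=\Div f$, and Weyl's lemma gives the last claim.
\end{proof}

We shall use repeatedly that
\begin{equation}\label{eq:skew}
\big(g,(u\cdot\nabla)g\big)=\frac12\int_\Omega u\cdot\nabla|g|^2\,dx=0
\qquad\text{for }u\in\cV,\ g\in C^\infty(\Omega).
\end{equation}

\begin{lemma}\label{lem:kelvin}
Let $u\in\cV$ and $m,h\in C^\infty(\Omega)$, where $h$ is a gradient and $b=m+h$
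is divergence free. Then
$\big(m,(u\cdot\nabla)h\big)=-\big(h,(b\cdot\nabla)u\big)$.
\end{lemma}

\begin{proof}
Using in turn \eqref{eq:skew}, the symmetry of $\nabla h$, and $\Div b=0$, we get
\[
\big(m,(u\cdot\nabla)h\big)=\big(b,(u\cdot\nabla)h\big)
=\big(u,(b\cdot\nabla)h\big)=-\big(h,(b\cdot\nabla)u\big).\qedhere
\]
\end{proof}

\section{Existence of global weak solutions}\label{S3}

The space $\cV\times C_c^\infty(\Omega)$ is separable in the $C^1$ norm. Choose a
dense sequence $\eta_1,\eta_2,\dots$ in it, and let $\cP_n$ be the space of
polynomial vector fields on $\Omega$ of degree at most $n$. Our Galerkin spaces
are
\[
\cY_n=\operatorname{span}\{\eta_1,\dots,\eta_n\},\qquad
\cM_n=\cP_n+Q\cP_n+Q_0\cP_n .
\]
Their unions are dense in $\Ldiv\times L^2$ and in $L^2$, respectively. By
Lemma~\ref{lem:proj}, $\cM_n$ is a finite-dimensional subspace of
$L^2\cap C^\infty(\Omega)$ which is invariant under $Q$ and $Q_0$. These
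operators are self-adjoint, so they commute with the orthogonal projection
$\Pi_n$ onto $\cM_n$.

We look for $y_n(t)\in\cY_n$ and $m_n(t)\in\cM_n$ such that
$\sol_n=(y_n,m_n,h_n)$ solves
\begin{equation}\label{eq:galerkin}
\begin{aligned}
(\partial_ty_n,\eta)&=F(\sol_n;\eta)&&\text{for all }\eta\in\cY_n,\\
(\partial_tm_n,\psi)&=G(\sol_n;\psi)&&\text{for all }\psi\in\cM_n,\\
h_n&=Q(\Pi_nh_a-m_n).
\end{aligned}
\end{equation}
The initial values are the $L^2$-orthogonal projections of $y_0$ and $m_0$. Every
integral here is finite, since $y_n$ and $\eta$ have compact support. The choice
of $\cM_n$ guarantees that
\begin{equation}\label{eq:structure}
h_n\in\cM_n\qquad\text{and}\qquad\Div(m_n+h_n)=0 .
\end{equation}
The first property is the invariance under $Q$. The second holds because
$Q_0(m_n+h_n)=Q_0\Pi_nh_a=\Pi_nQ_0h_a=0$.

\subsection{Energy balance}
For $t\in[0,T]$ put
\[
[m]_t^2=\|m(t)\|^2+\frac2\tau\int_0^t\big(\|m\|^2+\kappa_0\|Qm\|^2\big)\,ds .
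\]
This is the square of an equivalent Hilbert norm of the pair
$(m(t),m|_{(0,t)})\in L^2(\Omega)\times L^2((0,t)\times\Omega)$.

\begin{proposition}\label{prop:galerkin}
System \eqref{eq:galerkin} has a solution on $[0,T]$. It satisfies
\eqref{eq:energy} with equality, and
\begin{equation}\label{eq:normn}
[m_n]_t^2=\|\Pi_nm_0\|^2+\frac{2\kappa_0}{\tau}\int_0^t(h_a,Qm_n)\,ds .
\end{equation}
Moreover, $y_n,m_n,h_n$ are bounded in $L^\infty(0,T;L^2)$ and $y_n$ is bounded
in $L^2(0,T;H^1_0)$, uniformly in $n$.
\end{proposition}

\begin{proof}
The system is an ODE whose right-hand side is continuous in $t$ and polynomial in
the coefficients of $(y_n,m_n)$. It therefore has a local solution. We drop the
index $n$ from the unknowns and write
\[
q=m-\kappa_0h,\qquad K=\big(m,(u\cdot\nabla)h\big)+(w\times m,h).
\]
By \eqref{eq:structure}, we may test with $y$, $m$ and $h$, and
Lemma~\ref{lem:kelvin} applies. Using also \eqref{eq:skew},
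$(w\times m)\cdot m=0$ and $(m\times h)\cdot w=(w\times m)\cdot h$, we find
\begin{align*}
\tfrac12\tfrac{d}{dt}\|y\|^2&=F(\sol;y)=\mu_0K-a(y,y),\\
\tfrac12\tfrac{d}{dt}\|m\|^2&=G(\sol;m)=-\tfrac1\tau(q,m),\\
\tfrac12\tfrac{d}{dt}\|h\|^2&=(\partial_th_a,h)-G(\sol;h)
=(\partial_th_a,h)-K+\tfrac1\tau(q,h).
\end{align*}
In the last line we used
$(\partial_th,h)=(\partial_th_a-\partial_tm,h)$, which holds since
$Qh=\Pi_nh=h$. Add the three lines with weights $1$, $\mu_0/\kappa_0$ and
$\mu_0$. The terms $K$ cancel, and integration in time gives \eqref{eq:energy}
with equality. The second line alone gives \eqref{eq:normn}, because
$Qm\in\cM_n$ and hence
\begin{equation}\label{eq:hm}
(h,m)=(h_a,Qm)-\|Qm\|^2 .
\end{equation}

Since $(h_a,Qm)\le\|Qm\|^2+\frac14\|h_a\|^2$, identity \eqref{eq:normn} bounds
$\|m(t)\|$, and with it $\|h(t)\|\le\|h_a(t)\|+\|m(t)\|$. The right-hand side of
\eqref{eq:energy} is therefore bounded, and so are $\|y(t)\|$ and
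$\int_0^ta(y,y)\,ds$. Finally, $c_1>0$, $\nu+\nu_r>0$ and
$\|\nabla u\|=\|\Curl u\|\le\|\Curl u-2w\|+2\|w\|$, so that
$\int_0^t\|\nabla y\|^2ds$ is bounded. None of these bounds depends on $n$ or on
$t\le T$. In particular the solution extends to $[0,T]$.
\end{proof}

\subsection{Renormalization}
The next lemma says that transport and rotation preserve the $L^2$ norm. Its test
functions are not required to vanish near $\partial\Omega$. The polynomials in
$\cM_n$ will provide exactly this.

\begin{lemma}\label{lem:transport}
Let $u\in L^2(0,T;\Hdiv)$, $w,f\in L^2(\Omega_T)$ and $m\in C_w([0,T];L^2)$.
Suppose that for all $t\in[0,T]$ and all $\psi\in C^1(\R^d)$,
\[
(m(t),\psi)=(m(0),\psi)
+\int_0^t\big[(m,(u\cdot\nabla)\psi)+(w\times m+f,\psi)\big]\,ds .
\]
Then $\|m(t)\|^2=\|m(0)\|^2+2\int_0^t(f,m)\,ds$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Extend all fields by zero to $\R^d$. Then $u\in L^2(0,T;H^1(\R^d))$ is still
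divergence free. In this proof, norms are taken over $(0,T)\times\R^d$. Put
$g=w\times m+f\in L^1$. Let $\rho_\eps$ be a standard mollifier supported in
$\{|\xi|\le\eps\}$, and write $m^\eps=\rho_\eps*m$, $g^\eps=\rho_\eps*g$. Testing
each component with $\rho_\eps(x-\cdot)$, we see that $m^\eps(\cdot,x)$ is
absolutely continuous and
\begin{gather*}
\partial_tm^\eps+(u\cdot\nabla)m^\eps=g^\eps+r_\eps,\\
r_\eps(x)=\int\nabla\rho_\eps(\xi)\cdot\big(u(x)-u(x-\xi)\big)\,
\big(m(x-\xi)-m(x)\big)\,d\xi .
\end{gather*}
The term $-m(x)$ could be inserted because
$\int\nabla\rho_\eps(\xi)\cdot(u(x)-u(x-\xi))\,d\xi=-\Div(\rho_\eps*u)(x)=0$.
Now $\|u-u(\cdot-\xi)\|_{L^2}\le|\xi|\,\|\nabla u\|_{L^2}$, and
$\int|\xi|\,|\nabla\rho_\eps|\,d\xi$ does not depend on $\eps$. Hence
\[
\|r_\eps\|_{L^1}\le C\|\nabla u\|_{L^2}
\sup_{|\xi|\le\eps}\|m(\cdot-\xi)-m\|_{L^2}\longrightarrow0
\qquad\text{as }\eps\to0 .
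\]

For $k>0$ and $\zeta\in\R^d$ let $\beta(\zeta)=k\sqrt{k^2+|\zeta|^2}-k^2$. Then
\[
0\le\beta(\zeta)\le\tfrac12|\zeta|^2,\qquad
\nabla\beta(\zeta)=\frac{k\,\zeta}{\sqrt{k^2+|\zeta|^2}},\qquad
|\nabla\beta(\zeta)|\le\min\{k,|\zeta|\}.
\]
Multiply the equation for $m^\eps$ by $(\nabla\beta)(m^\eps)$ and integrate over
$(0,t)\times\R^d$. The transport term vanishes, since $\Div u=0$ and
$\beta(m^\eps)$ is smooth and compactly supported in $x$. As $\eps\to0$, we have
$m^\eps(s)\to m(s)$ in $L^1(\R^d)$ for each $s$,
$\ g^\eps+r_\eps\to g$ in $L^1$, and $(\nabla\beta)(m^\eps)\to(\nabla\beta)(m)$
boundedly and almost everywhere. Since $\beta$ is Lipschitz, we obtain
\[
\int_\Omega\beta(m(t))\,dx-\int_\Omega\beta(m(0))\,dx
=\int_0^t\!\!\int_\Omega(\nabla\beta)(m)\cdot g\,dx\,ds
=\int_0^t\!\!\int_\Omega(\nabla\beta)(m)\cdot f\,dx\,ds .
\]
The last equality holds because $(\nabla\beta)(m)$ is parallel to $m$. As
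$k\to\infty$, $\beta(\zeta)\to\frac12|\zeta|^2$ and
$\nabla\beta(\zeta)\to\zeta$, and dominated convergence completes the proof.
\end{proof}

\subsection{Passing to the limit in the Galerkin sequence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: extraction of a limit.} Fix $\eta_j$ and a polynomial field $\psi$.
For large $n$, the functions $(y_n(\cdot),\eta_j)$ and $(m_n(\cdot),\psi)$ are
bounded in $H^1(0,T)$, by \eqref{eq:galerkin}, \eqref{eq:FG} and
Proposition~\ref{prop:galerkin}. By the Arzel\`a--Ascoli theorem and a diagonal
argument, they all converge uniformly along one subsequence, which we do not
relabel. By density and the uniform bounds, there are $y,m\in C_w([0,T];L^2)$
such that
\[
y_n(t)\rightharpoonup y(t),\qquad m_n(t)\rightharpoonup m(t),\qquad
h_n(t)\rightharpoonup h(t):=Q(h_a(t)-m(t))
\]
in $L^2$ for every $t\in[0,T]$. At $t=0$ these convergences are strong, with
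$y(0)=y_0$ and $m(0)=m_0$. The uniform bounds also give
$(m_n,h_n)\rightharpoonup(m,h)$ in $L^2(\Omega_T)$ and $y_n\rightharpoonup y$ in
$L^2(0,T;\Hdiv\times H^1_0)$. Thus $\sol=(y,m,h)$ satisfies (i) and (ii).

By Rellich's theorem, $L^2$ embeds compactly in $H^{-1}$. So
$\|y_n(t)-y(t)\|_{H^{-1}}\to0$ for every $t$, boundedly, and
\[
\|y_n-y\|_{L^2(\Omega_T)}^2
\le\|y_n-y\|_{L^2(0,T;H^{-1})}\,\|y_n-y\|_{L^2(0,T;H^1_0)}\longrightarrow0 .
\]

\emph{Step 2: the magnetization equation.} Each product in $G(\sol_n;\psi)$
contains a strongly convergent factor, $u_n$ or $w_n$. We may therefore pass to
the limit in \eqref{eq:galerkin} and obtain
\begin{equation}\label{eq:limm}
(m(t),\psi)=(m_0,\psi)+\int_0^tG(\sol;\psi)\,ds,\qquad t\in[0,T],
\end{equation}
for every polynomial field $\psi$. By \eqref{eq:FG} and density, the same holds
for every $\psi\in C^1(\R^d)$.

\emph{Step 3: strong convergence.} Apply Lemma~\ref{lem:transport} with
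$f=-\frac1\tau(m-\kappa_0h)$. The limit satisfies \eqref{eq:hm}, by
\eqref{eq:hQ}, so the conclusion of the lemma reads
\begin{equation}\label{eq:norm}
[m]_t^2=\|m_0\|^2+\frac{2\kappa_0}{\tau}\int_0^t(h_a,Qm)\,ds .
\end{equation}
By weak convergence, the right-hand side of \eqref{eq:normn} tends to that of
\eqref{eq:norm}. Hence $[m_n]_t\to[m]_t$. In a Hilbert space, weak convergence
and convergence of norms imply strong convergence, so $[m_n-m]_t\to0$. Taking
$t=T$ gives $m_n\to m$ in $L^2(\Omega_T)$, and then
$h_n=Q(\Pi_nh_a-m_n)\to h$ in $L^2(\Omega_T)$.

Identity \eqref{eq:norm} also shows that $\|m(t)\|$ is continuous. Since $m$ is
weakly continuous, $m$ and $h$ belong to $C([0,T];L^2)$.

\emph{Step 4: conclusion.} Apart from the linear term $a(y_n,\eta)$, the form
$F(\sol_n;\eta)$ is quadratic in $\sol_n$ and contains no derivatives of
$\sol_n$. As $\sol_n\to\sol$ in $L^2(\Omega_T)$, we get
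\begin{equation}\label{eq:limy}
(y(t),\eta)=(y_0,\eta)+\int_0^tF(\sol;\eta)\,ds,\qquad t\in[0,T],
\end{equation}
for every $\eta=\eta_j$. By \eqref{eq:FG}, density and mollification, this
extends to all $\eta=(v,z)\in C^1_c(\Omega)$ with $\Div v=0$.

Now let $\eta$ be a time-dependent test function as in (iii), and let
$0=t_0<\dots<t_N=T$. Telescoping $(y(t_i),\eta(t_i))$ and using \eqref{eq:limy},
we find
\[
-(y_0,\eta(0))=\sum_{i=0}^{N-1}\int_{t_i}^{t_{i+1}}
\big[F(\sol(s);\eta(t_{i+1}))+(y(t_i),\partial_t\eta(s))\big]\,ds .
\]
As the mesh size tends to zero this becomes \eqref{eq:weaky}, by \eqref{eq:FG}
and the weak continuity of $y$. In the same way \eqref{eq:limm} gives
\eqref{eq:weakm}.

Finally, each $\sol_n$ satisfies \eqref{eq:energy} with equality. The right-hand
side converges. The left-hand side is a sum of squared $L^2$ norms of quantities
that converge weakly by Step 1. Lower semicontinuity gives \eqref{eq:energy} for
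every $t\in[0,T]$.
\end{proof}

\section{Convergence to the equilibrium}\label{S4}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
Gr\"onwall's inequality, applied to \eqref{eq:energy}, bounds
$\sol_\tau=(y_\tau,m_\tau,h_\tau)$ in $L^\infty(0,T;L^2)$ and $y_\tau$ in
$L^2(0,T;H^1_0)$, uniformly in $\tau$. It also gives
$\|m_\tau-\kappa_0h_\tau\|_{L^2(\Omega_T)}\le C\sqrt\tau$. Since
$h_*=Q(h_a-m_*)$, identity \eqref{eq:hQ} yields
\[
h_\tau-h_*=-Q(m_\tau-m_*),\qquad
m_\tau-\kappa_0h_\tau=(I+\kappa_0Q)(m_\tau-m_*).
\]
Therefore $\|h_\tau-h_*\|\le\|m_\tau-m_*\|\le\|m_\tau-\kappa_0h_\tau\|$, which
proves the estimate.

By \eqref{eq:weaky}, $\frac{d}{dt}(y_\tau,\eta_j)=F(\sol_\tau;\eta_j)$, and the
form $F$ does not involve $\tau$. The argument of Step 1 then gives a sequence
$\tau\to0$ along which $y_\tau$ converges strongly in $L^2(\Omega_T)$ and weakly
in $L^2(0,T;\Hdiv\times H^1_0)$ to some $y_*\in C_w([0,T];L^2)$. As in Step 4, we
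pass to the limit in $F$ and conclude that $(y_*,m_*,h_*)$ satisfies
\eqref{eq:weaky}.
\end{proof}

\end{document}
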